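\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}

\begin{document}

\title{Universal Lossless Compression with Unknown Alphabets --\\ The Exact First-Order Redundancy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The minimax cost of coding the \emph{pattern} of $n$ independent, identically distributed (i.i.d.) symbols is determined to first order for every alphabet size $k$, both on average and for the worst sequence. For unrestricted alphabets, the best previous upper and lower bounds differed by a factor of order $(\log n)^{4/3}$. It is shown that the average and the individual redundancies are $(\bar c+o(1))n^{1/3}$ and $(\hat c+o(1))n^{1/3}$ nats. The constants are given by a formula involving only unlabeled points in Gaussian noise, and they satisfy $1.07<\bar c<\hat c$ and $2.09<\hat c<6.1$. More generally, each redundancy is $(1+o(1))\,n^{1/3}F((k-1)/n^{1/3})$, uniformly over $2\le k\le\infty$, for a strictly increasing concave function $F$ that depends on the criterion. For $k\le n^{1/3}$, both are $\frac{k-1}{2}\log(n/k^3)+O(k)$. No condition is placed on the letter probabilities.
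\end{abstract}

\section{Introduction}
\label{sec:intro}

In the classical theory of universal coding \cite{davisson}, the alphabet is given and only the statistics must be learned. When the alphabet is unknown too, a sequence can be described by listing its distinct letters in order of appearance and then giving its \emph{pattern}, in which every symbol is replaced by its place in the list. Thus ``redundant'' has the pattern ``123453657''. This representation was proposed by {\AA}berg, Shtarkov and Smeets \cite{aberg}. Orlitsky, Santhanam and Zhang \cite{osz} showed that patterns of i.i.d.\ sequences can be coded with vanishing per-symbol redundancy, however large the alphabet is.

Shamir \cite{shamir} studied the average redundancy as a function of the alphabet size $k$. For small $k$, he placed the cost of a parameter essentially between $\frac12\log(n/k^3)$ and $\frac12\log(n/k^2)$. For large $k$, he placed the total cost essentially between $n^{1/3}$ and $n^{1/2}$, and he posed the problem of closing these gaps. Work of Acharya et al.\ \cite{ado,adjos} and of Tang \cite{tang} has since confined both the average and the individual redundancy between constant multiples of $n^{1/3}$ and $n^{1/3}(\log n)^{4/3}$. To our knowledge, the order of growth has remained open for both.

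In this paper, we show that the order is $n^{1/3}$, that each redundancy divided by $n^{1/3}$ converges, and we identify the limits. We do the same for every alphabet size. Two qualitative facts follow. For large alphabets, the worst sequence costs more than the worst source by a constant factor strictly greater than one. Also, the redundancy does not level off when $k$ reaches some constant multiple of $n^{1/3}$. It is asymptotic to its unrestricted value only when $k/n^{1/3}\to\infty$.

The proofs use a square-root scale, on which the count of a letter is its position plus noise of roughly unit variance. The main estimate says that $N$ unlabeled letters in a unit interval cost only $O(\log^2(N+1))$, wherever the interval lies. This removes the logarithmic factor. It also lets us treat long intervals separately, replace each by a Gaussian model, and optimize the number of letters it receives. The same optimization then appears in the lower and in the upper bound.

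Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:background} reviews earlier bounds and our tools. The results are stated in Section~\ref{sec:main}. Section~\ref{sec:interval} treats a single interval. Sections~\ref{sec:lower} and~\ref{sec:upper} give the lower and upper bounds, and Section~\ref{sec:limit} studies the limits. Sections~\ref{sec:discussion} and~\ref{sec:summary} contain a discussion and a summary. The more technical lemmas are proved in the appendices.

\section{Notation and Definitions}
\label{sec:notation}

Logarithms are natural, and redundancies are \emph{not} divided by $n$. The letter $C$ denotes absolute constants, $\per$ the permanent, and $\varphi$ the standard normal density. We write $\Po_\lambda(m)=e^{-\lambda}\lambda^m/m!$.

\subsection{Universal Coding}

The \emph{average} and the \emph{individual} minimax redundancies of a class $\cC$ of probability laws are
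\[
 \bar R(\cC)=\inf_Q\sup_{P\in\cC}D(P\|Q),\qquad
 \hat R(\cC)=\inf_Q\sup_{P\in\cC}\log\Big\|\frac{dP}{dQ}\Big\|_\infty .
\]
They satisfy $0\le\bar R\le\hat R$. Equivalently, $e^{\hat R(\cC)}$ is the least total mass of a measure that is at least $P$ for every $P\in\cC$. \emph{A statement written without an accent holds for both criteria}, with all derived quantities carrying the same accent.

\subsection{Patterns}

For $2\le k\le\infty$, let $R_n(k)$ be the redundancy of the class of pattern laws of $n$ i.i.d.\ symbols from a discrete source with at most $k$ letters. The quantity $R_n^+[\Psi(\Lambda_k)]$ of \cite{shamir} is $\bar R_n(k)/(n\log2)$. The \emph{profile} $\Phi$ of a sequence is the multiset of its nonzero letter counts. Patterns with the same profile are equally likely under every source, so patterns and profiles have the same redundancy. Clearly $R_n(k)$ is non-decreasing in $k$. It is non-decreasing in $n$ because a prefix of a pattern is the pattern of the prefix. Profiles are partitions of $n$, so the classical bound on the partition function gives $R_n(k)\le3\sqrt n$. We set $R_0(k)=0$.

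Let $V(\nu,k)$ be the redundancy of the profile when at most $k$ letters have independent Poisson counts, with unknown means $\lambda_i$ satisfying $\sum_i\lambda_i\le\nu$. We call $x_i=2\sqrt{\lambda_i}$ the \emph{position} of letter $i$. For real $a\ge0$ and integers $L\ge1$, $N\ge0$, let $r_a(L,N)$ be the redundancy of the multiset of counts of $N$ letters with unknown positions in $[a,a+L]$.

\subsection{Unlabeled Gaussian Points}

Let $r(L,N)=r_\infty(L,N)$ be the redundancy of the multiset $\{x_1+Z_1,\ldots,x_N+Z_N\}$, where the $x_i\in[0,L]$ are unknown and the $Z_i$ are independent standard normal variables. For $u>0$ and $0\le a\le\infty$, define
\begin{equation}
\label{eq:pressure}
 \Xi_{a,L}(u)=\sum_{N\ge0}e^{r_a(L,N)-uN},\qquad \Xi_L=\Xi_{\infty,L},\qquad
 \cP(u)=\lim_{L\to\infty}\frac1L\log\Xi_L(u).
\end{equation}
The limit exists by Lemma~\ref{lem:pressure}. As in statistical mechanics, we call it the \emph{pressure}. For $0<\kappa\le\infty$, put
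\begin{equation}
\label{eq:F}
 F(\kappa)=\inf_{\mu\ge0,\ \beta>0}\Big\{\mu\kappa+\beta+2\int_0^\infty\cP(\mu+\beta t^2)\,dt\Big\}.
\end{equation}
For $\kappa=\infty$, only $\mu=0$ is allowed, and $\mu\kappa$ is read as $0$. Rescaling $t$ and minimizing over $\beta$ gives
\begin{equation}
\label{eq:c}
 c:=F(\infty)=3\Big(\int_0^\infty\cP(t^2)\,dt\Big)^{2/3}.
\end{equation}

\section{Technical Background}
\label{sec:background}

\subsection{Earlier Bounds and Methods}

For the individual redundancy, it is known from \cite{jos,osz} that
\[
 (\tfrac32-o(1))\,n^{1/3}\le\hat R_n(\infty)\le\pi\sqrt{2n/3}.
\]
For the average redundancy, \cite{shamir} gave a lower bound of order $n^{(1-\varepsilon)/3}$, which Garivier \cite{garivier} raised to order $(n/\log n)^{1/3}$. Acharya, Das and Orlitsky \cite{ado} proved a lower bound of $0.3\,n^{1/3}$ and an upper bound of order $n^{1/3}\log^2n$. Acharya et al.\ \cite{adjos} reduced the upper bound to order $n^{1/3}(\log n)^{4/3}$, and bounded $\hat R_n(\infty)$ by $n^{1/3}$ times a larger power of $\log n$. Tang \cite{tang} then brought the individual bound down to the same order as the average one.

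For small $k$, the lower bound with $\frac12\log(n/k^3)$ per parameter goes back to \cite{aberg,shamir}. Shamir \cite{monotone} later showed that monotonic sources can be coded at essentially this cost. Since every source is monotonic after relabeling, that result gives the leading term for patterns when $k$ is well below $n^{1/3}$.

We borrow several ideas. Square-root grids are used in \cite{shamir}, and Poisson sampling with a division of the means into intervals in \cite{ado,adjos}. Unlabeled independent observations are the subject of work on noisy permutation channels \cite{makur,tp} and permutation mixtures \cite{hnw}, which includes capacity bounds. In that setting, Han, Niles-Weed, Shen and Wu \cite{hnsw} split Gaussian noise into two halves, and write a Poisson variable as a binomial thinning of another. We use the same splittings, but confine the intermediate variable to a lattice, as in the convolution theorem for discrete Gaussians \cite{peikert}. This gives a pointwise bound, which the individual criterion requires. The passage to the limit in \eqref{eq:pressure} follows the usual construction of a thermodynamic limit \cite{ruelle}.

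\subsection{Tools}

We use two standard identities. Shtarkov's formula \cite{shtarkov} states that $\hat R=\log\int\sup_\theta p_\theta$ for a class on a countable set, or for a finite-dimensional family of densities that are continuous in $\theta$. The redundancy-capacity theorem \cite{kemperman,haussler} states that $\bar R=\sup I(\Theta;Y)$, where $Y$ is the observation and the supremum is over finitely supported priors. Also, $I(\Theta;Y)\le\bar R$ for every prior. In particular, the average minimax and maximin redundancies agree.

\begin{lemma}
\label{lem:rules}
\begin{enumerate}
\item[(a)] $R$ does not increase on passing to a subclass or on applying a fixed channel.
\item[(b)] $R(\{P\otimes P':P\in\cC,\,P'\in\cC'\})\le R(\cC)+R(\cC')$.
\item[(c)] $e^{R(\bigcup_j\cC_j)}\le\sum_je^{R(\cC_j)}$.
\item[(d)] Let $G_1,\ldots,G_d$ be probability laws. Suppose each $P\in\cC$ satisfies $P\le\sum_jw_j(P)G_j$, where $w_j(P)\ge0$ and $\sum_jw_j(P)\le\omega$. Then the multiset of $N$ independent points, each with its own unknown law in $\cC$, has $e^{\hat R}\le\omega^N\binom{N+d-1}{N}$.
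\end{enumerate}
\end{lemma}

\begin{proof}
For (a)--(c), apply the channel to $Q$, take the product of the two $Q$'s, and mix the $Q_j$ with weights proportional to $e^{R(\cC_j)}$, respectively. For (d), expand the product of the $N$ upper bounds. The law of the multiset under $G_{j_1}\otimes\cdots\otimes G_{j_N}$ depends only on the multiset $\{j_1,\ldots,j_N\}$. Hence at most $\binom{N+d-1}{N}$ laws occur, each with a total coefficient of at most $\omega^N$.
\end{proof}

Since $s\log(s/\lambda)-s+\lambda\ge(\sqrt s-\sqrt\lambda)^2$, the Stirling and Chernoff bounds give, for $M\sim\Po_\lambda$,
\begin{equation}
\label{eq:tails}
 \Po_\lambda(m)\le\frac{e^{-(\sqrt m-\sqrt\lambda)^2}}{\sqrt{m+1}},\qquad
 \Pr\{M\ge s\}\le e^{-(\sqrt s-\sqrt\lambda)^2}\quad(s\ge\lambda).
\end{equation}
The second bound also holds for $\Pr\{M\le s\}$ when $0\le s\le\lambda$. The next lemma, proved in Appendix~A, connects Poisson and fixed-length sampling.

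\begin{lemma}
\label{lem:poisson}
We have
\begin{equation}
\label{eq:poissonsum}
 e^{\hat V(\nu,k)}=\sum_{m\ge0}e^{\hat R_m(k)}\sup_{s\le\nu}\Po_s(m).
\end{equation}
Moreover, for fixed $0<\varepsilon<1$ and uniformly in $k$,
\[
 V((1-\varepsilon)n,k)-O(\log n)\le R_n(k)\le(1+o(1))\,V((1+\varepsilon)n,k)+o(1).
\]
\end{lemma}

\section{The Main Results}
\label{sec:main}

\begin{theorem}
\label{thm:main}
For both the average and the individual criterion, as $n\to\infty$,
\[
 R_n(k)=(1+o(1))\;n^{1/3}\,F\Big(\frac{k-1}{n^{1/3}}\Big)
 \qquad\text{uniformly over }2\le k\le\infty,
\]
where $F$ is given by \eqref{eq:F}. In particular, $\bar R_n(\infty)/n^{1/3}\to\bar c$ and $\hat R_n(\infty)/n^{1/3}\to\hat c$, with the finite positive constants of \eqref{eq:c}.
\end{theorem}

The theorem is assembled at the end of Section~\ref{sec:limit} from the following results:
\begin{itemize}
\item matching lower and upper bounds when $k/n^{1/3}$ tends to a positive or infinite limit (Theorems~\ref{thm:lower} and~\ref{thm:upper}),
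\item the estimate $R_n(k)=\frac{k-1}2\log(n/k^3)+O(k)$ for $2\le k\le n^{1/3}$ (Theorem~\ref{thm:small}),
\item a description of $F$ (Theorem~\ref{thm:F}).
\end{itemize}
The last of these includes the inequalities
\[
 1.07<\bar c<\hat c,\qquad 2.09<\hat c<6.1 .
\]
So the lower-bound constants $0.3$ and $\frac32$ of Section~\ref{sec:background} are improved as well.

\section{The Cost of One Interval}
\label{sec:interval}

\begin{theorem}
\label{thm:cell}
For every real $a\ge0$ and every $N\ge0$, \ $\hat r_a(1,N)\le70\log^2(N+1)$.
\end{theorem}

To see why this is the estimate needed, note that the constraint $\sum_i\lambda_i\le n$ leaves room for about $n/b^3$ letters per unit interval near position $b$. A cost of $N^{1/3}$ for $N$ letters would sum harmonically over $b\le n^{1/3}$ and leave a logarithm. The sum of $\log^2(n/b^3)$ over the same range is only $O(n^{1/3})$.

The proof bounds every Poisson law in the interval, up to a factor of $1+O(1/N)$, by a mixture of the same $O(\log(N+1))$ laws. It then applies Lemma~\ref{lem:rules}(d).

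\begin{proof}[Proof of Theorem~\ref{thm:cell}]
Assume $N\ge1$. The means lie in $[\lambda_-,\lambda_+]=[a^2/4,(a+1)^2/4]$. Put
\[
 T=\sqrt{1+\log N},\qquad q=\max\{1,\lfloor a/T\rfloor\},\qquad \epsilon=\frac1{3N}.
\]
Then $a\le2qT$, and $q\le a/T$ if $q\ge2$.

First, a Poisson variable $M$ of mean $\lambda'\ge\lambda_-$ is almost uniform modulo $q$. Sum over the $q$th roots of unity, and use $|Ee^{i\theta M}|=e^{-\lambda'(1-\cos\theta)}\le e^{-2\lambda'\theta^2/\pi^2}$ for $|\theta|\le\pi$. For every integer $m$, this gives
\begin{equation}
\label{eq:uniform}
 \big|q\Pr\{m+M\in q\mathbb Z\}-1\big|\le2\sum_{1\le s\le q/2}e^{-8\lambda's^2/q^2}
 \le2\sum_{s\ge1}e^{-2T^2s^2}\le\epsilon .
\end{equation}

Let $\Bin_j$ be the binomial law with parameters $j$ and $\frac12$. Let $j$ range over the nonnegative multiples of $q$, and put $w_j(\lambda)=q\,\Po_{2\lambda}(j)$. Since $\Po_{2\lambda}(j)\Bin_j(m)=\Po_\lambda(m)\Po_\lambda(j-m)$, applying \eqref{eq:uniform} with $\lambda'=\lambda$ and with $\lambda'=2\lambda$ yields
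\begin{equation}
\label{eq:dominate}
 (1-\epsilon)\Po_\lambda(m)\le\sum_jw_j(\lambda)\Bin_j(m)\quad\text{for all }m,
 \qquad\sum_jw_j(\lambda)\le1+\epsilon .
\end{equation}

Next, we truncate the sum. Define
\[
 j_+=(\sqrt{2\lambda_+}+T)^2,\qquad j_-=\big(\max\{0,\sqrt{2\lambda_-}-T\}\big)^2,
\]
and let $\mathcal J$ be the set of our indices $j$ in $[j_--q,\,j_++q]$. Write $w_j^*$ for the maximum of $w_j(\lambda)$ over $[\lambda_-,\lambda_+]$. If $j>j_++q$, then monotonicity in the mean and in the argument gives
\[
 w_j^*=q\,\Po_{2\lambda_+}(j)\le\sum_{j-q<i\le j}\Po_{2\lambda_+}(i).
\]
If $j<j_--q$, then likewise $w_j^*\le\sum_{j\le i<j+q}\Po_{2\lambda_-}(i)$. The two tail bounds in and after \eqref{eq:tails} now give
\[
 \tau:=\sum_{j\notin\mathcal J}w_j^*\le2e^{-T^2}\le\frac1N .
\]
The terms of \eqref{eq:dominate} outside $\mathcal J$ are therefore bounded by $\tau G$, where $G=\tau^{-1}\sum_{j\notin\mathcal J}w_j^*\Bin_j$ is a probability law that does not depend on $\lambda$.

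Lemma~\ref{lem:rules}(d) applies with $d=|\mathcal J|+1$ and $\omega=(1+\epsilon+\tau)/(1-\epsilon)$. Here $\omega^N\le\frac32e^{4/3}<6$. Also $\sqrt{j_+}-\sqrt{j_-}\le3T$ and $\sqrt{j_+}+\sqrt{j_-}\le2(a+1+T)\le8qT$, so $|\mathcal J|\le24T^2+3$. Consequently,
\[
 \hat r_a(1,N)\le\log6+(27+24\log N)\log(N+1)\le70\log^2(N+1).\qedhere
\]
\end{proof}

We now compare a distant interval with the Gaussian model. Replace each count $M$ by $Y=2\sqrt{M+U}$, where the $U$'s are independent and uniform on $[0,1)$. This is reversible, so it changes no redundancy. For a letter at position $x$, the density of $Y$ is
\[
 f_x(y)=\tfrac y2\,\Po_{x^2/4}(\lfloor y^2/4\rfloor)\quad(y\ge0),\qquad f_x(y)=0\quad(y<0).
\]
For $\mathbf x\in[0,L]^N$ and $y_1<\cdots<y_N$, let
\[
 p_{a,\mathbf x}(\mathbf y)=\per\big[f_{a+x_i}(a+y_j)\big]_{i,j},\qquad
 p_{\infty,\mathbf x}(\mathbf y)=\per\big[\varphi(y_j-x_i)\big]_{i,j}.
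\]
These are the densities of the sorted observations in the two models, the first shifted by $a$.

\begin{lemma}
\label{lem:gauss}
For all $x\ge0$ and $y$, we have $f_x(y)\le e^{1-(y-x)^2/8}$. For fixed $L$ and $N$, as $a\to\infty$,
\[
 \int\sup_{\mathbf x}|p_{a,\mathbf x}-p_{\infty,\mathbf x}|\,d\mathbf y\to0
 \qquad\text{and}\qquad r_a(L,N)\to r(L,N).
\]
\end{lemma}

The proof is in Appendix~B. In particular, Theorem~\ref{thm:cell} holds for $a=\infty$. Define the decreasing function
\[
 \Gamma(u)=\log\sum_{N\ge0}\exp\{70\log^2(N+1)-uN\}.
\]
For $u\ge1$, we have $\Gamma(u)\le Ce^{-u}$. For $u\le1$, we have $70\log^2(N+1)-uN/2\le C\log^2(2/u)$ for every $N$, and hence $\Gamma(u)\le C\log^2(2/u)$. Thus
\begin{equation}
\label{eq:integrable}
 \int_0^\infty\Gamma(\beta t^2)\,dt<\infty\qquad(\beta>0).
\end{equation}

\begin{lemma}
\label{lem:pressure}
\begin{enumerate}
\item[(a)] $0\le\log\Xi_{a,L}(u)\le L\Gamma(u)$ for $0\le a\le\infty$. For fixed $L$, \ $\Xi_{a,L}(u')\to\Xi_L(u)$ as $a\to\infty$ and $u'\to u>0$.
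\item[(b)] The limit $\cP(u)$ exists and equals $\inf_LL^{-1}\log\Xi_L(u)$. It is convex and non-increasing in $u$, and
\begin{equation}
\label{eq:Pbounds}
 e^{-u}/\sqrt{2\pi e}\le\bar\cP(u)\le\hat\cP(u)\le\Gamma(u).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Classify the configurations in an interval of length $L+L'$ by the number of positions in its first part. Lemma~\ref{lem:rules}(a)--(c) gives $\Xi_{a,L+L'}\le\Xi_{a,L}\,\Xi_{a+L,L'}$. With Theorem~\ref{thm:cell}, this proves the bound in (a). That bound implies
\begin{equation}
\label{eq:linear}
 r_a(L,N)\le L\Gamma(u/2)+uN/2 ,
\end{equation}
so the limit in (a) follows from Lemma~\ref{lem:gauss} by dominated convergence.

For $a=\infty$, subadditivity and Fekete's lemma give the limit in (b). Each $\log\Xi_L$ is convex and decreasing. For the first inequality in \eqref{eq:Pbounds}, take the $x_i$ independent and uniform on $[0,L]$. The labeled observations carry information at least $N\log(L/\sqrt{2\pi e})$, and discarding the labels loses at most $\log N!$. Therefore $\log\bar\Xi_L(u)\ge Le^{-u}/\sqrt{2\pi e}$.
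\end{proof}

\section{A Maximin and Minimax Lower Bound}
\label{sec:lower}

\begin{theorem}
\label{thm:lower}
If $n\to\infty$ and $k/n^{1/3}\to\kappa\in(0,\infty]$, then $\liminf R_n(k)/n^{1/3}\ge F(\kappa)$.
\end{theorem}

The proof places letters in long intervals separated by short empty gaps. The minimizer in \eqref{eq:F} prescribes how many letters each interval gets. We then show that little is lost when the observations from all the intervals are merged into one profile.

Write $\rho(u)=-\cP'(u)$, which exists outside a countable set. Let $N_L(u)$ be the smallest $N$ that maximizes $r(L,N)-uN$. The following facts from convex analysis are proved in Appendix~C.

\begin{lemma}
\label{lem:convex}
\begin{enumerate}
\item[(a)] $N_L(u)$ is non-increasing in $u$, and $N_L(u)\le2L\Gamma(u/2)/u$. Wherever $\rho(u)$ exists, as $L\to\infty$,
\[
 N_L(u)/L\to\rho(u),\qquad r(L,N_L(u))/L\to\cP(u)+u\rho(u).
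\]
\item[(b)] The infimum in \eqref{eq:F} is attained. At a minimizer $(\mu,\beta)$, the function $u_t=\mu+\beta t^2$ satisfies
\[
 2\int_0^\infty\rho(u_t)\,dt\le\kappa,\qquad
 2\int_0^\infty t^2\rho(u_t)\,dt=1,\qquad
 2\int_0^\infty\big[\cP(u_t)+u_t\rho(u_t)\big]dt=F(\kappa).
\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix $\varepsilon,\delta\in(0,1)$ and a minimizer $(\mu,\beta)$. Let $K=2\Gamma(u_\delta/2)/u_\delta$. Fix a large integer $L$, and put
\[
 \ell=(1-\varepsilon)n^{1/3},\qquad g=\sqrt L,\qquad\Delta=L+2g,\qquad
 B=\lfloor2\ell(\delta^{-1}-\delta)/\Delta\rfloor .
\]
Let $a_b=2\ell\delta+b\Delta$ and $t_b=a_b/(2\ell)$. For $0\le b<B$, place $N_b=N_L(u_{t_b})\le KL$ letters at arbitrary positions in $[a_b,a_b+L]$. Let $\mathcal M$ be the resulting class of profile laws.

As $n\to\infty$, all the $a_b$ tend to infinity, while the $N_b$ take finitely many values. Lemma~\ref{lem:gauss} and convergence of Riemann sums give
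\begin{align*}
 \frac1\ell\sum_bN_b&\to\frac2\Delta\int_\delta^{1/\delta}N_L(u_t)\,dt,\\
 \frac1{\ell^3}\sum_bN_b\frac{(a_b+L)^2}4&\to\frac2\Delta\int_\delta^{1/\delta}t^2N_L(u_t)\,dt,\\
 \frac1\ell\sum_br_{a_b}(L,N_b)&\to\frac2\Delta\int_\delta^{1/\delta}r(L,N_L(u_t))\,dt .
\end{align*}
By Lemma~\ref{lem:convex}(a), \eqref{eq:linear} and bounded convergence, the right sides tend as $L\to\infty$ to the three expressions in Lemma~\ref{lem:convex}(b), restricted to $[\delta,1/\delta]$. The factor $1-\varepsilon$ in $\ell$ leaves slack in both constraints. Hence, for $L$ large and then $n$ large, every member of $\mathcal M$ has at most $k$ letters and total mean at most $(1-\varepsilon)n$. Thus $V((1-\varepsilon)n,k)\ge R(\mathcal M)$.

We claim that, for $L$ large and then $n$ large,
\begin{equation}
\label{eq:merge}
 R(\mathcal M)\ge\sum_br_{a_b}(L,N_b)-CB\Big(1+KL\frac{\log g}g\Big).
\end{equation}
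Since $B\le2\ell/(\delta L)$, the subtracted term divided by $\ell$ tends to $0$ as $L\to\infty$. Given \eqref{eq:merge}, Lemma~\ref{lem:poisson} therefore yields
\[
 \liminf\frac{R_n(k)}{n^{1/3}}\ge2(1-\varepsilon)\int_\delta^{1/\delta}\big[\cP(u_t)+u_t\rho(u_t)\big]dt ,
\]
and the theorem follows as $\delta,\varepsilon\to0$.

It remains to prove \eqref{eq:merge}. The number of letters in $\mathcal M$ is fixed, so the profile is equivalent to the sorted list $\mathbf Y$ of all the variables $Y=2\sqrt{M+U}$. The windows $W_b=[a_b-g,\,a_b+L+g)$, $b\in\mathbb Z$, partition the line.

\emph{The average criterion.} For each interval, choose a prior whose mutual information is at least $\bar r_{a_b}(L,N_b)-1$, and take these priors independent. Consider the $j$th entry of $\mathbf Y$. Let $\sigma_j$ be the index of the window that contains it, minus the index of the interval that produced it. The pair $(\mathbf Y,\boldsymbol\sigma)$ determines the multiset produced by each interval. Hence
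\[
 \bar R(\mathcal M)\ge\sum_b\bar r_{a_b}(L,N_b)-B-H(\boldsymbol\sigma).
\]
An observation $Y$ from position $x$ has $|\sigma|\le|Y-x|/g$, because of the gaps. By Lemma~\ref{lem:gauss}, $E|Y-x|\le8e$. Coding each $\sigma_j$ with the law $\frac{g-1}{g+1}g^{-|\sigma|}$ on $\mathbb Z$ gives
\[
 H(\boldsymbol\sigma)\le BKL\Big(\log\frac{g+1}{g-1}+\frac{8e\log g}g\Big),
\]
which proves \eqref{eq:merge} for $\bar R$.

\emph{The individual criterion.} Let $A_N(\mathbf y)=\sup_{\mathbf x\in[0,L]^N}\per[\varphi(y_j-x_i)]$ for $\mathbf y\in\mathbb R^N$, and let $S_N=e^{\hat r(L,N)}=\frac1{N!}\int A_N$. Expanding along the column of $y_1$, with $\mathbf y'=(y_2,\ldots,y_N)$, gives
\[
 \varphi(y_1)A_{N-1}(\mathbf y')\le A_N(\mathbf y)\le N\varphi\big(\dist(y_1,[0,L])\big)A_{N-1}(\mathbf y').
\]
The first inequality gives $S_{N-1}\le NS_N$. By the second, the part of $S_N$ in which some coordinate lies outside $[-g,L+g)$ is at most
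\[
 Ne^{-g^2/2}S_{N-1}\le N^2e^{-L/2}S_N .
\]
For large $L$, this is at most $S_N/2$ for all $N\le KL$. By Lemma~\ref{lem:gauss}, for large $n$, at least a third of the Shtarkov integral of interval $b$ comes from observations that lie entirely in $W_b$.

Now restrict the Shtarkov integral of $\mathcal M$ to lists with exactly $N_b$ entries in $W_b$ for every $b$. The permanent giving the density of such a list is at least the product of the permanents of its $B$ diagonal blocks. The positions in different intervals can be optimized separately. Therefore $e^{\hat R(\mathcal M)}\ge3^{-B}\prod_be^{\hat r_{a_b}(L,N_b)}$, which proves \eqref{eq:merge} for $\hat R$.
\end{proof}

\section{Upper Bounds}
\label{sec:upper}

\begin{theorem}
\label{thm:upper}
If $n\to\infty$ and $k/n^{1/3}\to\kappa\in(0,\infty]$, then $\limsup R_n(k)/n^{1/3}\le F(\kappa)$.
\end{theorem}

For small alphabets, we have bounds valid for every $n$.

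\begin{theorem}
\label{thm:small}
For $2\le k\le n^{1/3}$,
\[
 \frac{k-1}2\log\frac n{4\pi ek^3}\le\bar R_n(k)\le\hat R_n(k)\le\frac{k-1}2\log\frac n{k^3}+Ck .
\]
\end{theorem}

Unlike the small-alphabet upper bound in \cite{shamir}, Theorem~\ref{thm:small} does not assume that every letter is likely to occur.

Both upper bounds use a code that mixes over the numbers of letters in consecutive intervals. The constraints on the alphabet size and on the total mean are handled by two multipliers. Letters near position zero need a separate argument when $k$ is large, since the total mean does not limit their number.

\begin{lemma}
\label{lem:rare}
Let $\nu\ge2$. The profile of any number of Poisson letters with means below $1/4$ and total mean at most $\nu$ has $\hat R\le C\log^2\nu$.
\end{lemma}

\begin{proof}
For $m\ge1$, we have $\sum_i\Po_{\lambda_i}(m)\le\nu_m:=\nu4^{1-m}$. Consider the profile in which $j_m$ letters have count $m$. Fix a finite set $A$ of positive integers. A union bound over the choice of letters having the counts in $A$ shows that this profile has probability at most $\prod_{m\in A}\nu_m^{j_m}/j_m!$. Optimizing $A$ and summing over profiles gives
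\[
 e^{\hat R}\le\prod_{m\ge1}\sum_{j\ge0}\min\{1,\nu_m^j/j!\}\le\prod_{m\ge1}(1+7\nu_m)\le e^{C\log^2\nu}.
\]
The middle step uses $e^s\le1+2s$ for $s\le1$, and $s^j/j!\le2^{-j}$ for $j\ge2es$ when $s>1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix $\varepsilon\in(0,1)$, an integer $L$, and a pair $(\mu,\beta)$ allowed in \eqref{eq:F}. Put $\nu=(1+\varepsilon)n$, $\ell=\nu^{1/3}$ and $\gamma=\beta/\ell^2$. Let $a_b=1+bL$ for $b\ge0$. The numbers $N_b$ of letters with positions in $[a_b,a_b+L)$ satisfy
\[
 \sum_bN_b\le k,\qquad\sum_bN_ba_b^2/4\le\nu .
\]
By Lemma~\ref{lem:rules}(a)--(c), the letters at positions at least $1$ have a profile whose redundancy is at most
\begin{equation}
\label{eq:chernoff}
 \log\sum_{(N_b)}\prod_be^{r_{a_b}(L,N_b)}
 \le\mu k+\gamma\nu+\sum_{b\ge0}\log\Xi_{a_b,L}\big(\mu+\gamma a_b^2/4\big).
\end{equation}
The sum on the left is over the sequences satisfying both constraints. To obtain the inequality, multiply each term by $\exp\{\mu(k-\sum N_b)+\gamma(\nu-\sum N_ba_b^2/4)\}\ge1$ and then drop the constraints. If $\mu=0$, the constraint involving $k$ is simply omitted. The remaining letters add $O(\log^2n)$ by Lemma~\ref{lem:rare}.

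Write $t_b=a_b/(2\ell)$, so that $\gamma a_b^2/4=\beta t_b^2$ and $\gamma\nu=\beta\ell$. The term $b=0$ in \eqref{eq:chernoff} is at most $L\Gamma(\beta t_0^2)=O(\log^2n)$. The other terms sum to $2\ell/L$ times the integral of the step function that equals $\log\Xi_{a_b,L}(\mu+\beta t_b^2)$ on $(t_{b-1},t_b]$. By Lemma~\ref{lem:pressure}(a), this function is at most $L\Gamma(\beta t^2)$ and converges pointwise to $\log\Xi_L(\mu+\beta t^2)$. By \eqref{eq:integrable} and dominated convergence,
\[
 \limsup\frac{V(\nu,k)}\ell\le\mu\kappa+\beta+2\int_0^\infty\frac{\log\Xi_L(\mu+\beta t^2)}L\,dt .
\]
Let $L\to\infty$, again by dominated convergence, and minimize over $(\mu,\beta)$. The right side becomes $F(\kappa)$. Finally, apply Lemma~\ref{lem:poisson} and let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Use \eqref{eq:chernoff} with $L=1$ and $a_b=b$, so that all letters are covered. Take $\nu=2n$, $\gamma=k/n$ and $\mu=1+\frac12\log(n/k^3)\ge1$. Since $\Gamma(u)\le Ce^{-u}$ for $u\ge1$,
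\[
 \hat V(2n,k)\le\mu k+2k+Ce^{-\mu}\big(1+\sqrt{\pi/\gamma}\big)\le\frac k2\log\frac n{k^3}+Ck .
\]
On the other hand, \eqref{eq:poissonsum} and $\Po_m(m)\ge1/(e\sqrt m)$ give
\[
 e^{\hat V(2n,k)}\ge e^{\hat R_n(k)}\sum_{m=n}^{2n}\Po_m(m)\ge e^{\hat R_n(k)}\frac{\sqrt n}{e\sqrt2}.
\]
Together these prove the upper bound.

For the lower bound, let $\Theta$ be uniform on the simplex, and let $\mathbf M$ be the vector of counts. The first $k-1$ coordinates of $\Theta$ have differential entropy $-\log(k-1)!$. The estimate $\mathbf M/n$ has total mean square error at most $1/n$. The Gaussian bound on differential entropy then gives
\[
 I(\Theta;\mathbf M)\ge\frac{k-1}2\log\frac{n(k-1)}{2\pi e}-\log(k-1)!\,.
\]
As in \cite{aberg,shamir}, passing to the profile loses at most $\log k!$. Now use $(k-1)!\le k!\le k^{k-1}$ and $k-1\ge k/2$.
\end{proof}

\section{The Limiting Functions}
\label{sec:limit}

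\begin{theorem}
\label{thm:F}
\begin{enumerate}
\item[(a)] $F$ is positive, finite, continuous and strictly increasing on $(0,\infty]$, and concave on $(0,\infty)$. As $\kappa\to0$, \ $F(\kappa)=\frac32\kappa\log(1/\kappa)+O(\kappa)$.
\item[(b)] $\bar F(\kappa)<\hat F(\kappa)$ for every $\kappa\in(0,\infty]$.
\item[(c)] $\bar c\ge\frac32e^{-1/3}>1.07$, and $2.09<\frac32(\pi^2/6)^{2/3}\le\hat c<6.1$.
\end{enumerate}
\end{theorem}

The proof rests on the following estimates of the pressure, which are proved in Appendix~D.

\begin{lemma}
\label{lem:estimates}
\begin{enumerate}
\item[(a)] $\hat\cP(u)\ge(2\pi)^{-1/2}\sum_{j\ge1}j^{-3/2}e^{-ju}$.
\item[(b)] $\limsup_{u\to\infty}e^u\bar\cP(u)\le e^{-1/4}/\sqrt{2\pi}$.
\item[(c)] $\bar\cP(u)\to\infty$ as $u\to0$.
\item[(d)] $\int_0^\infty\hat\cP(t^2)\,dt<2.89$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:F}]
Finiteness follows from \eqref{eq:integrable} and \eqref{eq:Pbounds}. Positivity follows because the infimum in \eqref{eq:F} is attained, with $\beta>0$. As an infimum of non-decreasing affine functions, $F$ is concave, non-decreasing and continuous on $(0,\infty)$, and $F(\kappa)\le c$.

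Let $(\mu_\kappa,\beta_\kappa)$ be a minimizer. As $\kappa\to\infty$, we have $\mu_\kappa\le c/\kappa\to0$ and $\beta_\kappa\le c$. Pass to a subsequence on which $\beta_\kappa\to\beta$. Fatou's lemma shows first that $\beta>0$, and then that
\[
 \lim F(\kappa)\ge\beta+2\int_0^\infty\cP(\beta t^2)\,dt\ge c .
\]
So $F$ is continuous at $\infty$.

If $\kappa<\infty$, then $\mu_\kappa>0$. Otherwise, Lemmas~\ref{lem:convex}(b) and~\ref{lem:estimates}(c) would give
\[
 \kappa\ge2\int_0^1t\rho(\beta_\kappa t^2)\,dt=\frac{\cP(0+)-\cP(\beta_\kappa)}{\beta_\kappa}=\infty .
\]
Hence $F(\kappa')\le F(\kappa)-\mu_\kappa(\kappa-\kappa')<F(\kappa)$ for $\kappa'<\kappa$.

By \eqref{eq:Pbounds}, the expression minimized in \eqref{eq:F} is at least $\mu\kappa+\beta+e^{-\mu}/\sqrt{2e\beta}$. Its minimum over all real $\mu$ and all $\beta>0$ is $\frac32\kappa\log(1/\kappa)+\kappa$. For $\kappa\le1$, the choice $\beta=\kappa$, $\mu=1+\frac32\log(1/\kappa)$ and the bound $\cP(u)\le Ce^{-u}$ give a matching upper bound up to $O(\kappa)$. This proves (a).

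By Lemma~\ref{lem:estimates}(a,b), the inequality $\bar\cP(u)\le\hat\cP(u)$ is strict for all large $u$. Evaluating the expression for $\bar F$ at a minimizer for $\hat F$ proves (b). For (c), insert \eqref{eq:Pbounds} and Lemma~\ref{lem:estimates}(a,d) into \eqref{eq:c}, using $\int_0^\infty e^{-jt^2}dt=\frac12\sqrt{\pi/j}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to consider sequences of pairs $(n,k)$ with $n\to\infty$ and $(k-1)/n^{1/3}\to\kappa\in[0,\infty]$. If $\kappa>0$, apply Theorems~\ref{thm:lower} and~\ref{thm:upper}, together with the continuity and positivity of $F$. If $\kappa=0$, then by Theorems~\ref{thm:small} and~\ref{thm:F}(a), both $R_n(k)$ and $n^{1/3}F((k-1)/n^{1/3})$ equal $\frac{k-1}2\big[\log(n/k^3)+O(1)\big]$. Their ratio tends to $1$ because $n/k^3\to\infty$.
\end{proof}

\section{Discussion}
\label{sec:discussion}

Theorem~\ref{thm:main} concerns the minimax and maximin redundancies. In \cite{shamir}, the redundancy for \emph{most} sources is also considered. For large alphabets, it is of smaller order.

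\begin{proposition}
\label{prop:most}
For $n\ge2$ and $2\le k<\infty$, there is a set of $k$-letter sources, of probability at least $1-1/k$ under the uniform prior, whose patterns have
\[
 \hat R\le C\Big(1+\sqrt{n(\log k)/k}\Big)\log^2n .
\]
\end{proposition}

\begin{proof}
Take the sources whose letter probabilities are all at most $s=2(\log k)/(k-1)$. The complement has prior probability at most $ke^{-s(k-1)}=1/k$. Sample such a source $\Po_n$ many times. The letters at positions below $1$ cost $O(\log^2n)$ by Lemma~\ref{lem:rare}. The others lie in at most $2\sqrt{ns}$ unit intervals, each holding at most $4n$ letters. Each interval costs $O(\log^2n)$ by Theorem~\ref{thm:cell} and Lemma~\ref{lem:rules}(c). Restricting the Shtarkov sum to samples of length $n$ adds at most $-\log\Po_n(n)=O(\log n)$.
\end{proof}

For $k\ge n^{1/3+\delta}$, this is $O(n^{1/3-\delta/2}\log^{5/2}n)$. Thus the lower bound of order $n^{(1-\varepsilon)/3}$ for most sources, stated in the second region of \cite[Theorem~2]{shamir}, cannot hold for such $k$ and small $\varepsilon$ if the exceptional set is measured by the uniform prior.

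Some questions remain. Equations \eqref{eq:pressure} and \eqref{eq:c} characterize $\bar c$ and $\hat c$, but we have no closed form for them, and our numerical bounds are not tight. We have not estimated the $o(1)$ term of Theorem~\ref{thm:main} for large alphabets. Finally, our codes are large mixtures, and we do not know whether the same redundancy can be reached with low complexity.

\section{Summary and Conclusions}
\label{sec:summary}

The average and individual minimax redundancies of i.i.d.\ patterns were determined up to a factor of $1+o(1)$, uniformly in the alphabet size. Small alphabets cost $\frac12\log(n/k^3)+O(1)$ per parameter. Unrestricted alphabets cost a constant times $n^{1/3}$ in total, and the constant is strictly larger for the worst sequence than for the worst source. For each criterion, one function of $(k-1)/n^{1/3}$, computed from unlabeled Gaussian points, describes both regions and the transition between them.

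\appendix

\section*{Appendix A -- Proof of Lemma~\ref{lem:poisson}}

Write the vector of means as $s\theta$, where $\theta$ is a probability vector. The total count $m$ has law $\Po_s$. Given $m$, the profile is that of $m$ samples from $\theta$. Maximizing separately over $s$ and $\theta$ gives \eqref{eq:poissonsum}.

Let $s=(1+\varepsilon)n$ and $\alpha=\sum_{m\ge n}\Po_s(m)$, so that $\alpha\to1$. By \eqref{eq:poissonsum} and monotonicity, $e^{\hat V(s,k)}\ge\alpha e^{\hat R_n(k)}$. For any prior on $\theta$, with $s$ fixed, $m$ is independent of $\theta$. The profile of $n$ samples can be generated from that of $m\ge n$ samples. Hence $\bar V(s,k)\ge\alpha\bar R_n(k)$. This proves the right inequality of the lemma.

Now let $\nu=(1-\varepsilon)n$. For $m>n$ and $s\le\nu$, \eqref{eq:tails} gives $\Po_s(m)\le e^{-\varepsilon^2m/4}$. Therefore
\[
 e^{\hat V(\nu,k)}\le(n+1)e^{\hat R_n(k)}+\sum_{m>n}e^{3\sqrt m-\varepsilon^2m/4}.
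\]
For any finitely supported prior on the means, conditioning on $m$ bounds the mutual information by
\[
 H(m)+E\bar R_m(k)\le\log\big(e(n+1)\big)+\bar R_n(k)+\sum_{m>n}3\sqrt m\,e^{-\varepsilon^2m/4},
\]
where we used $Em\le n$. Both sums over $m>n$ tend to $0$. This proves the left inequality. \qed

\section*{Appendix B -- Proof of Lemma~\ref{lem:gauss}}

Let $y\ge0$ and $m=\lfloor y^2/4\rfloor$. Then $y/2\le\sqrt{m+1}$ and $0\le y/2-\sqrt m\le1$. By \eqref{eq:tails},
\[
 f_x(y)\le e^{-(\sqrt m-x/2)^2}\le e^{1-(y-x)^2/8}.
\]
For fixed $y$, Stirling's formula gives $f_{a+x}(a+y)\to\varphi(y-x)$ uniformly over $x\in[0,L]$. Indeed, with $\lambda=(a+x)^2/4$ and $m=\lfloor(a+y)^2/4\rfloor$, we have $(m-\lambda)/\sqrt\lambda\to y-x$ and $(a+y)/(2\sqrt\lambda)\to1$ uniformly.

Consequently $d_a(\mathbf y):=\sup_{\mathbf x}|p_{a,\mathbf x}(\mathbf y)-p_{\infty,\mathbf x}(\mathbf y)|\to0$ pointwise. All these densities are bounded by the integrable function
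\[
 \mathcal E(\mathbf y)=N!\prod_j\exp\{1-\dist(y_j,[0,L])^2/8\}.
\]
Hence $\int d_a\to0$. By Shtarkov's formula, $\hat r_a(L,N)\to\hat r(L,N)$.

For a prior $w$, the mutual information is the integral over $\mathbf y$ of
\[
 E_w[p\log p]-E_w[p]\log E_w[p].
\]
This expression is homogeneous of degree one in $p$. For $s,t\in[0,1]$, the Cauchy--Schwarz inequality and $\int_0^1(1+\log v)^2dv=1$ give $|s\log s-t\log t|\le\sqrt{|s-t|}$. Applying this after division by $\mathcal E(\mathbf y)$ shows that the integrands of the two models differ by at most $2\sqrt{\mathcal Ed_a}$. The two mutual informations thus differ by at most $2(\int\mathcal E\int d_a)^{1/2}$, uniformly in $w$. Therefore $\bar r_a(L,N)\to\bar r(L,N)$. \qed

\section*{Appendix C -- Proof of Lemma~\ref{lem:convex}}

(a) Put $M_L(u)=\max_N\{r(L,N)-uN\}$. By \eqref{eq:linear}, the maximum exists. It is nonnegative, so \eqref{eq:linear} also gives the bound on $N_L(u)$. For all $u,u'>0$,
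\begin{equation}
\label{eq:subgradient}
 M_L(u')\ge M_L(u)-(u'-u)N_L(u).
\end{equation}
Adding this to the same inequality with $u$ and $u'$ exchanged shows that $N_L$ is non-increasing. For $\delta>0$,
\[
 \log\Xi_L(u+\delta)+\log(1-e^{-\delta})\le M_L(u)\le\log\Xi_L(u).
\]
Since $\cP$ is continuous, $M_L(u)/L\to\cP(u)$. By \eqref{eq:subgradient}, the negative of any limit point of $N_L(u)/L$ is a subgradient of $\cP$ at $u$. So $N_L(u)/L\to\rho(u)$ wherever $\rho(u)$ exists. The last claim follows from $r(L,N_L(u))=M_L(u)+uN_L(u)$.

(b) Let $J(\mu,\beta)$ be the expression minimized in \eqref{eq:F}. It is continuous by \eqref{eq:integrable} and dominated convergence. It is at least $\mu\kappa+\beta$, and by \eqref{eq:Pbounds} it tends to infinity as $\beta\to0$ with $\mu$ bounded. So a minimizer exists.

The integrand is convex in $\mu$ and in $\beta$, so its difference quotients are monotone. We may therefore differentiate under the integral, from the right when $\mu=0$. The condition $\partial J/\partial\beta=0$ gives $2\int t^2\rho(u_t)\,dt=1$. For finite $\kappa$, the condition in $\mu$ gives $2\int\rho(u_t)\,dt\le\kappa$, with equality if $\mu>0$. In all cases, $\mu\kappa+\beta=2\int u_t\rho(u_t)\,dt$, which gives the formula for $F(\kappa)$. \qed

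\section*{Appendix D -- Proof of Lemma~\ref{lem:estimates}}

(a) Choosing $\mathbf x=\mathbf y$ in Shtarkov's formula gives
\[
 e^{\hat r(L,N)}\ge\frac1{N!}\int_{[0,L]^N}\per[\varphi(y_i-y_j)]\,d\mathbf y .
\]
The right side has the form of the partition function of an ideal Bose gas, and we use its classical cycle expansion \cite{feynman}. Decomposing permutations into cycles gives
\[
 \log\hat\Xi_L(u)\ge\sum_{j\ge1}\frac{e^{-ju}}j\int_{[0,L]^j}\varphi(y_1-y_2)\varphi(y_2-y_3)\cdots\varphi(y_j-y_1)\,d\mathbf y .
\]
After division by $L$, the $j$th integral increases to the value at $0$ of the $j$-fold convolution of $\varphi$. That value is $(2\pi j)^{-1/2}$.

(b) By Lemma~\ref{lem:rules}, $\bar r(L,N)\le N\bar r(L,1)$. Hence $\bar\cP(u)\le-L^{-1}\log(1-e^{\bar r(L,1)-u})$ for large $u$, and
\[
 \limsup_{u\to\infty}e^u\bar\cP(u)\le e^{\bar r(L,1)}/L .
\]
Coding with the density proportional to $\varphi(\dist(y,[0,L]))$ gives
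\[
 \bar r(L,1)\le\log\Big(1+\frac L{\sqrt{2\pi}}\Big)-\frac12+\frac12\max_{0\le x\le L}E\dist(x+Z,[0,L])^2 .
\]
The expectation is convex in $x$, so it is largest at an endpoint. There it tends to $\frac12$ as $L\to\infty$. This proves (b).

(c) Fix an integer $K\ge3$. Let $g=\lceil2\sqrt{\log K}\rceil$ and $L=2gB$. For $1\le j\le B$, place $N_j$ points at $(2j-1)g$, where the $N_j$ are independent and uniform on $\{0,\ldots,K-1\}$. Estimate $N_j$ by the number of observations at distance less than $g$ from that site.

A point moves by $g$ or more with probability at most $K^{-2}$, and then it affects at most two estimates. So the $B$ error probabilities sum to at most $2B/K$. By Fano's inequality, the mutual information satisfies $I\ge B[(1-2/K)\log K-\log2]$.

Let $N=\sum_jN_j$. Conditioning on $N$ and using the Gibbs inequality gives
\[
 I-uEN\le H(N)+E[\bar r(L,N)-uN]\le\log\bar\Xi_L(u).
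\]
Thus $\bar\cP(u)\ge[(1-2/K)\log K-\log2-uK]/(2g)$. Let $u\to0$ and then $K\to\infty$.

(d) We use the Gaussian form of the proof of Theorem~\ref{thm:cell}. Let $\varphi_s$ be the centered normal density of variance $s$. Then
\[
 \varphi_{1/2}(z-x)\,\varphi_{1/2}(y-z)=\varphi(y-x)\,\varphi_{1/4}\big(z-\tfrac{x+y}2\big).
\]
For $\eta>0$, the Poisson summation formula gives
\[
 \Big|\sum_{z\in\eta\mathbb Z}\eta\,\varphi_s(z-t)-1\Big|\le2\sum_{j\ge1}\xi^{4sj^2},
 \qquad\xi=e^{-\pi^2/(2\eta^2)}.
\]
Put $v=1-e^{-u}$, and choose $\eta$ so that $\xi=v/9$. Summing the first identity over $z\in\eta\mathbb Z$ bounds $\varphi(\cdot-x)$ by a combination of the densities $\varphi_{1/2}(\cdot-z)$. Since $\xi\le1/9$, its total weight is at most
\[
 \frac{1+2\sum_j\xi^{2j^2}}{1-2\sum_j\xi^{j^2}}\le1+2.9\,\xi .
\]
As in Theorem~\ref{thm:cell}, for $x\in[0,L]$ the terms with $\dist(z,[0,L])>g$ are bounded by a single law of weight $0.1\,\xi$, provided $g$ is large enough. This $g$ does not depend on $L$.

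Lemma~\ref{lem:rules}(d) now applies with $\omega=1+v/3$ and $d\le(L+2g)/\eta+2$. It gives
\[
 \hat\Xi_L(u)\le(1-\omega e^{-u})^{-d}=\Big(\frac{v(2+v)}3\Big)^{-d}.
\]
Letting $L\to\infty$, we obtain
\[
 \hat\cP(t^2)\le\frac{\sqrt2}\pi\,(\alpha_1+\alpha_2)\sqrt{\log9+\alpha_1},
\]
where $\alpha_1=-\log(1-e^{-t^2})$ and $\alpha_2=-\log(1-e^{-t^2}/3)$. Integrating over $t>0$ term by term,
\[
 \int\alpha_1=\frac{\sqrt\pi}2\sum_jj^{-3/2}<2.316,\qquad
 \int\alpha_2=\frac{\sqrt\pi}2\sum_j3^{-j}j^{-3/2}<0.339 .
\]
Since $\alpha_2\le\log\frac32$, we have $\int\alpha_1\alpha_2<0.94$. Since $\alpha_1\le\log(1+t^{-2})$, integration by parts gives
\[
 \int\alpha_1^2\le4\int_0^\infty\frac{\log(1+t^{-2})}{1+t^2}\,dt=4\pi\log2<8.711 .
\]
Hence $\int(\alpha_1+\alpha_2)<2.655$ and $\int(\alpha_1+\alpha_2)(\log9+\alpha_1)<15.49$. By the Cauchy--Schwarz inequality,
\[
 \int_0^\infty\hat\cP(t^2)\,dt\le\frac{\sqrt2}\pi\sqrt{2.655\cdot15.49}<2.89 .
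\]
\qed

\end{document}
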